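\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of energy diffusion]{A Short Proof of Energy Diffusion in Harmonic Lattices with Conservative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Basile and Olla on harmonic lattices with a noise that conserves energy and momentum: if the lattice is pinned or has dimension $d\ge3$, the equilibrium energy correlations converge to the heat kernel. All cases follow from one $L^2$ estimate and one weak limit.
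\end{abstract}

\maketitle

\section{Introduction}

In a harmonic crystal the normal modes do not interact, and energy travels ballistically (cf.\ \cite{rll}). One can make the modes scatter by adding local random exchanges of velocity that respect the conservation of energy and momentum. For this model the Green--Kubo conductivity is finite exactly when the lattice is pinned or $d\ge3$ (cf.\ \cite{bbo}). Basile and Olla \cite{bo} showed that in these cases the equilibrium fluctuations of the energy follow the heat equation.

The proof in \cite{bo} decomposes the energy current by means of a resolvent. The remainders are controlled by variational bounds on time variances and by a Boltzmann--Gibbs principle, which needs a spectral gap in boxes and estimates on microcanonical measures. A second proof, for $d=1$ and for correlations averaged in time, is due to Jara, Komorowski and Olla \cite{jko}. They take the Laplace transform of the equations for the Wigner functions and analyse the resulting system by projecting on the components of the scattering kernel. Laplace transforms are also used for velocity flips in \cite{kos18,kos26}.

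In this article we prove the theorem of \cite{bo}, in all its cases and at every fixed time, without these tools. For each macroscopic wave number, the energy correlation is determined by four linear equations for four functions on the torus. The sum of two of the equations is the conservation of energy, and the difference of the other two is Fourier's law. The decrease of the $L^2$ norm bounds the current, and this is enough to pass to the weak limit in both relations. No equation has to be solved before the limit is taken. The scattering rate vanishes for long waves, but a single weight takes care of this, under the same condition that makes the Gibbs measure exist.

Several ingredients come from earlier work. The four equations are, in other coordinates, the Wigner equations of \cite{bos,jko}. The $L^2$ estimate, and its use to show that the limit does not depend on the microscopic wave number, are found in \cite{jko}, which is the work closest to ours. Taking weak limits of a density and a rescaled current is the classical moment method for diffusion limits of kinetic equations (see for example \cite{lt}). Wigner equations are treated directly in time in \cite{lw}, for an on-site noise that does not conserve momentum. We write the noise as a double commutator and decompose in Fourier fibers, as is customary for Lindblad equations (cf.\ \cite{fs}). Our contribution is to combine these ideas into a short argument for the degenerate noise of \cite{bo}. No result of these papers is used in the proof.

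The unpinned lattice in dimensions $1$ and $2$, where the conductivity is infinite, is not considered here. For $d=1$ see \cite{jko}.

\section{The dynamics}

Each site $x\in\Z^d$ carries a displacement $q_x\in\R^d$ and a momentum $p_x\in\R^d$. Fix $\alpha>0$, $\nu\ge0$ and $\gamma>0$. The formal Hamiltonian is $\sum_x e_x$, where
\begin{equation}\label{energy}
e_x=\frac12p_x^2+\frac\nu2q_x^2+\frac\alpha4\sum_{|z|=1}(q_{x+z}-q_x)^2 .
\end{equation}
The generator of the dynamics is $L=A+\gamma S$, with
\[
A=\sum_x\big\{p_x\cdot\partial_{q_x}+[(\alpha\Delta-\nu)q]_x\cdot\partial_{p_x}\big\}
\]
and $\Delta$ the lattice Laplacian. For $d\ge2$ the noise is a sum over unoriented nearest neighbour bonds,
\begin{gather*}
S=\frac1{2(d-1)}\sum_{\{x,z\}}\ \sum_{i,j=1}^d(X^{i,j}_{x,z})^2,\\
X^{i,j}_{x,z}=(p^j_z-p^j_x)(\partial_{p^i_z}-\partial_{p^i_x})-(p^i_z-p^i_x)(\partial_{p^j_z}-\partial_{p^j_x}).
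\end{gather*}
For $d=1$ it is $S=\frac16\sum_xY_x^2$, where
\[
Y_x=(p_x-p_{x+1})\partial_{p_{x-1}}+(p_{x+1}-p_{x-1})\partial_{p_x}+(p_{x-1}-p_x)\partial_{p_{x+1}} .
\]

On $\T^d=\R^d/\Z^d$ we define the dispersion relation and the scattering rate,
\begin{gather*}
\omega(k)=\Big(\nu+4\alpha\sum_{j=1}^d\sin^2\pi k_j\Big)^{1/2},\\
\Phi(k)=\begin{cases}8\sum_{j=1}^d\sin^2\pi k_j,&d\ge2,\\[2pt]
\frac43\sin^2(\pi k)\,(1+2\cos^2\pi k),&d=1.\end{cases}
\end{gather*}
The same letters denote the corresponding convolution operators on $\ell^2(\Z^d)$, so that $\omega^2=\nu-\alpha\Delta$. If $|k|$ is the distance from $k$ to $0$ in $\T^d$, then
\begin{equation}\label{basic}
|k|^2\le C\,\Phi(k),\qquad|\nabla\omega^2(k)|\le C|k| .
\end{equation}
We assume that $\nu>0$ or $d\ge3$. Equivalently,
\begin{equation}\label{hyp}
1/\omega\in L^2(\T^d).
\end{equation}

The Gibbs measure at temperature $\beta^{-1}$ is the centered Gaussian measure under which the components $p^i,q^i$, $i=1,\dots,d$, are independent fields, with covariance operators $\beta^{-1}I$ for $p^i$ and $\beta^{-1}\omega^{-2}$ for $q^i$. As in \cite{bo}, we consider the stationary process with this marginal and generator $L$, and we write $\langle\,\cdot\,;\,\cdot\,\rangle$ for covariances. We only use stationarity and the following consequence of It\^o's formula: for a local polynomial $f$ and a square integrable $g$,
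\begin{equation}\label{ito}
\langle f(t);g(0)\rangle=\langle f;g\rangle+\int_0^t\langle (Lf)(s);g(0)\rangle\,ds .
\end{equation}

For $F,H:\R^d\to\R$ continuous with compact support, set
\[
\sigma_{\ve,t}(F,H)=\ve^d\sum_{x,y}F(\ve x)H(\ve y)\,\langle e_x(\ve^{-2}t);e_y(0)\rangle .
\]

\begin{theorem}\label{main}
Let $\nu>0$ or $d\ge3$. For every $T>0$, uniformly in $t\in(0,T]$,
\[
\lim_{\ve\to0}\sigma_{\ve,t}(F,H)=\frac d{\beta^2}\iint F(u)H(v)\,\frac{e^{-|u-v|^2/4Dt}}{(4\pi Dt)^{d/2}}\,du\,dv,
\]
where
\begin{equation}\label{D}
D=\gamma+\frac1{4\pi^2\gamma}\int_{\T^d}\frac{(\partial_1\omega(k))^2}{\Phi(k)}\,dk .
\end{equation}
\end{theorem}

The integrand in \eqref{D} is at most $C/\omega^2$ by \eqref{basic}, so $D$ is finite.

\begin{remark}
This is Theorem 2.1 of \cite{bo}, with its normalizations corrected. In the arXiv version of \cite{bo} the factor $d\beta^{-2}$ is absent, and $2D$ is replaced by $\gamma+(8\pi^2\gamma)^{-1}\int(\partial_1\omega)^2/\Phi$. The factor $d\beta^{-2}$ is the static variance of the energy per site, and is forced by the case $t=0$. The term $\gamma$ in $D$ agrees with the term $\gamma\Delta F$ obtained for the noise current in \cite[Section 3]{bo}. The other term is the Green--Kubo integral of the squared group velocity $(\partial_1\omega/2\pi)^2$ times the relaxation time $1/\gamma\Phi$. We have also centered $e_x$ at its mean $d\beta^{-1}$, and given $q$ the covariance of the Gibbs measure at temperature $\beta^{-1}$.
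\end{remark}

\section{Quadratic functions}

For a matrix $P$ indexed by $\Z^d$ we write $p\cdot Pp=\sum_{x,y}P(x,y)\,p_x\cdot p_y$, and $\tau_zP(x,y)=P(x-z,y-z)$. The next lemma contains all we need about the noise. It is a direct computation, given in Appendix \ref{app}.

\begin{lemma}\label{noise}
There are nonzero, finitely supported Hermitian matrices $K_1,\dots,K_d$ such that
\[
Sp=-\Phi p,\qquad\Phi=\sum_{j,z}(\tau_zK_j)^2,
\]
and, for every finitely supported real symmetric $P$,
\[
S(p\cdot Pp)=p\cdot(\cS P)p,\qquad\cS P:=-\sum_{j,z}\big[\tau_zK_j,[\tau_zK_j,P]\big].
\]
Moreover, there is a finitely supported real symmetric matrix $\phi$ with $\tr\phi=1$ such that $Sp_x^2=2\Delta\phi_x$, where $\phi_x=p\cdot(\tau_x\phi)p$.
\end{lemma}

\subsection*{The closed equation}
Let $r=\omega q$. By \eqref{hyp} the vectors $\omega^{-1}\delta_x$ belong to $\ell^2$, and they span a dense subspace. Thus $r$ is well defined as an $L^2$ limit of local linear functions, and $q=\omega^{-1}r$. The components of $(p,r)$ are independent Gaussian variables of variance $\beta^{-1}$.

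To a real symmetric Hilbert--Schmidt operator
$M=\left(\begin{smallmatrix}P&U\\V&R\end{smallmatrix}\right)$
on $\ell^2\oplus\ell^2$ we associate the centered quadratic function
\[
Q(M)=p\cdot Pp+p\cdot Ur+r\cdot Vp+r\cdot Rr-\text{mean}.
\]
It is defined in $L^2$, and by Wick's formula
\begin{equation}\label{wick}
\langle Q(M);Q(N)\rangle=2d\beta^{-2}\tr(MN).
\end{equation}
Suppose that $Q(M)$ is a local function of $(q,p)$. From $Ap=-\omega r$, $Ar=\omega p$ and Lemma \ref{noise} we get $LQ(M)=Q(\cL M)$, where
\[
\cL M=\begin{pmatrix}
U\omega+\omega V+\gamma\cS P&\ \omega R-P\omega-\gamma\Phi U\\
R\omega-\omega P-\gamma V\Phi&\ -\omega U-V\omega
\end{pmatrix}.
\]
The operator $\cL$ is bounded for the Hilbert--Schmidt norm, since $\omega$ and $\Phi$ are bounded and $\cS$ has finite range and bounded coefficients.

Put $\Lambda_t(M)=\langle Q(M)(t);Q(N)(0)\rangle$. By stationarity and \eqref{wick}, $|\Lambda_t(M)|\le C\|M\|\,\|N\|$. Equation \eqref{ito} reads
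\[
\Lambda_t(M)=\Lambda_0(M)+\int_0^t\Lambda_s(\cL M)\,ds
\]
when $Q(M)$ is local, and it extends to all $M$ by density. Iterating it, we obtain
\begin{equation}\label{closed}
\langle Q(M)(t);Q(N)(0)\rangle=2d\beta^{-2}\tr\big[(e^{t\cL}M)N\big].
\end{equation}

\subsection*{Fourier modes}
We use the unitary transform
\[
\hat P(k,k')=\sum_{x,y}P(x,y)\,e^{-2\pi i(k\cdot x-k'\cdot y)} .
\]
It turns products of matrices into compositions of integral kernels, and $\tau_z$ into multiplication by $e^{-2\pi i\eta\cdot z}$, where $\eta=k-k'$. We fix $\eta$ and regard each block of $\hat M$ as a function of $k$, dropping the hats. A prime will always denote a shift by $-\eta$, never a derivative:
\[
k'=k-\eta,\quad l'=l-\eta,\quad\omega'=\omega(k'),\quad\Phi'=\Phi(k').
\]
The equation $\dot M=\cL M$ splits into one system for each $\eta$:
\begin{equation}\label{system}
\begin{aligned}
\dot P&=\omega'U+\omega V+\gamma\cS_\eta P,&\qquad\dot U&=\omega R-\omega'P-\gamma\Phi U,\\
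\dot R&=-\omega U-\omega'V,&\dot V&=\omega'R-\omega P-\gamma\Phi'V .
\end{aligned}
\end{equation}
We write it as $\dot f=\cL_\eta f$, with $f=\left(\begin{smallmatrix}P&U\\V&R\end{smallmatrix}\right)\in L^2(\T^d;\mathbb C^{2\times2})$, and we denote $L^2$ scalar products by $(\cdot|\cdot)$. To find $\cS_\eta$, expand
\[
\cS P=-\Phi P-P\Phi+2\sum_{j,z}(\tau_zK_j)P(\tau_zK_j).
\]
In the last term the sum over $z$ forces the two intermediate wave numbers to differ by $\eta$. Hence
\[
\cS_\eta P(k)=-(\Phi+\Phi')P(k)+2\sum_j\int\hat K_j(k,l)\,\overline{\hat K_j(k',l')}\,P(l)\,dl .
\]
Since $\hat K_j(l,k)=\overline{\hat K_j(k,l)}$, the operator $\cS_\eta$ is self-adjoint. It is continuous in $\eta$ for the operator norm. By Lemma \ref{noise}, $\Phi(k)=\sum_j\int|\hat K_j(k,l)|^2dl$, and therefore
\begin{equation}\label{dirichlet}
-(\cS_\eta P|P)=\sum_j\iint\big|\hat K_j(k,l)P(l)-\hat K_j(k',l')P(k)\big|^2dk\,dl .
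\end{equation}
A nonzero trigonometric polynomial vanishes only on a null set, so \eqref{dirichlet} shows that
\begin{equation}\label{kernel}
\cS_0P=0\quad\Longrightarrow\quad P\text{ is constant}.
\end{equation}
The matrix of $p_0^2$ has transform $1$, so the last assertion of Lemma \ref{noise} becomes
\begin{equation}\label{gradient}
\cS_\eta1=-8\Big(\sum_j\sin^2\pi\eta_j\Big)\hat\phi(k,k'),\qquad\int\hat\phi(k,k)\,dk=1 .
\end{equation}
Finally, the terms of \eqref{system} that do not contain $\gamma$ are antisymmetric. With \eqref{dirichlet} this gives
\begin{equation}\label{dissip}
\operatorname{Re}(\cL_\eta f|f)\le-\gamma\int\big(\Phi|U|^2+\Phi'|V|^2\big)dk .
\end{equation}
In particular $e^{t\cL_\eta}$ is a contraction for $t\ge0$.

\subsection*{The energy correlation}
By \eqref{energy}, the matrix of $e_0$ has transform $\frac12E_\eta$, where $E_\eta=\operatorname{diag}(1,h)$ and
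\[
h(k,k')=\frac1{\omega\omega'}\Big[\nu+\frac\alpha2\sum_{|z|=1}(e^{-2\pi ik\cdot z}-1)(e^{2\pi ik'\cdot z}-1)\Big].
\]
The bracket equals $\omega^2$ when $k'=k$, so $|h|\le1$ by the Cauchy--Schwarz inequality. Thus $\|E_\eta\|^2\le2$ and, by dominated convergence, $E_\eta$ tends in $L^2$ to the identity matrix $E_0$ as $\eta\to0$.

Let $F_\ve(\xi)=\ve^d\sum_xF(\ve x)e^{-2\pi i\ve\xi\cdot x}$ if $\ve\xi\in[-\frac12,\frac12)^d$, and $F_\ve(\xi)=0$ otherwise. Define $H_\ve$ in the same way. From \eqref{closed}, Plancherel's identity and the substitution $\eta=\ve\xi$,
\begin{equation}\label{sigma}
\sigma_{\ve,t}(F,H)=\frac d{\beta^2}\int_{\R^d}F_\ve(\xi)\,\overline{H_\ve(\xi)}\,m_\ve(t,\xi)\,d\xi,
\end{equation}
where
\[
m_\ve(t,\xi)=\tfrac12\big(e^{t\ve^{-2}\cL_{\ve\xi}}E_{\ve\xi}\,\big|\,E_{\ve\xi}\big),\qquad|m_\ve|\le1 .
\]
The following lemma is proved in the next section.

\begin{lemma}\label{mode}
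For every $\xi\in\R^d$, $m_\ve(t,\xi)\to e^{-4\pi^2D|\xi|^2t}$ as $\ve\to0$, uniformly in $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By convergence of Riemann sums, $F_\ve$ tends pointwise to the Fourier transform $\hat F$, and
\[
\|F_\ve\|^2=\ve^d\sum_xF(\ve x)^2\to\|\hat F\|^2 .
\]
Hence $F_\ve\to\hat F$ in $L^2(\R^d)$, and likewise $H_\ve\to\hat H$. By Lemma \ref{mode} and dominated convergence, \eqref{sigma} tends to
\[
\frac d{\beta^2}\int\hat F(\xi)\,\overline{\hat H(\xi)}\,e^{-4\pi^2D|\xi|^2t}\,d\xi,
\]
uniformly in $t\in[0,T]$. This is the stated limit.
\end{proof}

\section{Energy currents}

We prove Lemma \ref{mode}. Fix $\xi$ and let $\eta=\ve\xi$, $0<\ve\le1$. Constants may depend on $\xi$ and $T$, but not on $\ve$. Let $P,U,V,R$ be the entries of $f(t)=e^{t\ve^{-2}\cL_\eta}E_0$. They solve \eqref{system} with a factor $\ve^2$ in front of each time derivative. Since $E_\eta\to E_0$ and the semigroup is contractive, we may replace $m_\ve$ by
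\[
g_\ve(t)=\tfrac12(f(t)|E_0)=\frac12\int(P+R)\,dk,\qquad g_\ve(0)=1 .
\]

Introduce a weight, a velocity and a current:
\[
w=|k|+\ve,\qquad a_\ve=\frac{\omega-\omega'}\ve,\qquad J=\frac w\ve\,(U-V).
\]
Add the equations for $P$ and $R$ and integrate in $k$. Then subtract the equation for $V$ from the one for $U$. The results are the conservation law and the microscopic form of Fourier's law:
\begin{align}
\dot g_\ve&=-\frac12\int\frac{a_\ve}w\,J\,dk+\frac\gamma2\big(P\,\big|\,\ve^{-2}\cS_\eta1\big),\label{cons}\\
\ve(\dot U-\dot V)&=a_\ve(P+R)-\gamma\frac\Phi w\,J+\gamma\frac{\Phi'-\Phi}\ve\,V .\label{fourier}
\end{align}
We shall take the weak limit of both identities.

\subsection*{Bounds}
Let $\mathbb H=L^2([0,T]\times\T^d)$. By \eqref{dissip},
\[
\|f(t)\|^2+\frac{2\gamma}{\ve^2}\int_0^t\!\!\int\big(\Phi|U|^2+\Phi'|V|^2\big)\,dk\,ds\le2 .
\]
By \eqref{basic} and $|k|\le|k'|+\ve|\xi|$, we have $w^2\le C(\ve^2+\min\{\Phi,\Phi'\})$. Therefore
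\begin{equation}\label{apriori}
\|wU\|_{\mathbb H}+\|wV\|_{\mathbb H}\le C\ve ,
\end{equation}
and $P,R,U,V,J$ are all bounded in $\mathbb H$.

Again by \eqref{basic}, $|\omega^2-\omega'^2|\le C\ve w$. It follows that
\[
\frac{|a_\ve|}w=\frac{|\omega^2-\omega'^2|}{\ve w\,(\omega+\omega')}\le\frac C\omega .
\]
For $k\ne0$, $a_\ve$ tends to $a:=\xi\cdot\nabla\omega$. By \eqref{hyp} and dominated convergence,
\begin{equation}\label{velocity}
a_\ve/w\to a/|k|\quad\text{and}\quad a_\ve\to a\qquad\text{in }L^2(\T^d).
\end{equation}

Given any sequence $\ve\to0$, pass to a subsequence along which $P,R,U,V,J$ converge weakly in $\mathbb H$, to $\tilde P,\tilde R,\tilde U,\tilde V,\tilde J$. Apart from $\cS_\eta$, which converges in norm, every coefficient in \eqref{system} and \eqref{fourier} is a function of $k$ that converges in $L^2(\T^d)$. We can therefore pass to the limit against smooth test functions compactly supported in $(0,T)\times\T^d$. The time derivatives disappear, because they carry a positive power of $\ve$.

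\subsection*{Local equilibrium}
By \eqref{apriori}, $|k|\tilde U=|k|\tilde V=0$, so $\tilde U=\tilde V=0$. The equation for $P$ then gives $\cS_0\tilde P=0$, and the equation for $U$ gives $\omega(\tilde R-\tilde P)=0$. By \eqref{kernel} there is $c\in L^2(0,T)$ such that
\[
\tilde P(t,k)=\tilde R(t,k)=c(t).
\]
In particular $g_\ve\to c$ weakly in $L^2(0,T)$.

\subsection*{Fourier's law}
In \eqref{fourier}, $\Phi/w\to\Phi/|k|$ boundedly, $(\Phi'-\Phi)/\ve$ converges uniformly, and $\tilde V=0$. The limit of \eqref{fourier} is thus
\begin{equation}\label{law}
\tilde J=\frac{2a\,|k|}{\gamma\Phi}\,c(t).
\end{equation}

\subsection*{Heat equation}
By \eqref{gradient}, $\ve^{-2}\cS_\eta1\to-8\pi^2|\xi|^2\hat\phi(k,k)$ uniformly in $k$. Together with \eqref{velocity} and \eqref{law}, this shows that the right hand side of \eqref{cons} is bounded in $L^2(0,T)$ and converges weakly to
\[
-\Big(\frac1\gamma\int\frac{(\xi\cdot\nabla\omega)^2}\Phi\,dk+4\pi^2\gamma|\xi|^2\Big)c=-4\pi^2D|\xi|^2c .
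\]
The equality uses the invariance of $\omega$ and $\Phi$ under reflections and permutations of the coordinates. Consequently the functions $g_\ve$ are equicontinuous, and
\[
g_\ve(t)\to1-4\pi^2D|\xi|^2\int_0^tc(s)\,ds
\]
uniformly on $[0,T]$. Their weak limit is $c$, so the right hand side equals $c(t)$. Hence $c(t)=e^{-4\pi^2D|\xi|^2t}$. The limit does not depend on the subsequence, and Lemma \ref{mode} is proved.\qed

\begin{remark}
Section 3 of \cite{bo} works with the energy $\frac12p_x^2+\frac12q_x\cdot(\omega^2q)_x$ instead of \eqref{energy}. For this choice $h=\frac12(\omega/\omega'+\omega'/\omega)$, and
\[
|h-1|\le\tfrac12|\omega-\omega'|\,(1/\omega+1/\omega')
\]
has $L^2$ norm $O(|\eta|)$, because $\omega$ is Lipschitz. We only used that $E_\eta$ is bounded in $L^2$ and tends to $E_0$, so Theorem \ref{main} holds for this energy as well.
\end{remark}

\appendix
\section{Formulas for the noise}\label{app}

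We prove Lemma \ref{noise}.

\subsection*{Dimension $d\ge2$}
Let $S_b$ be the term of $S$ associated with the bond $b=\{x,z\}$, and let $v=p_z-p_x$. The fields $X^{i,j}_{x,z}$ annihilate $v^2$, $p_x+p_z$ and all the other momenta. For $i\ne j$ we have $X^{i,j}_{x,z}v^i=2v^j$ and $X^{i,j}_{x,z}v^j=-2v^i$, and the other components of $v$ are annihilated. Each index occurs in $2(d-1)$ ordered pairs, so $S_bv=-4v$.

It follows that, on linear functions and on the scalar products $p_y\cdot p_{y'}$, $S_b$ acts as the generator of the exchange $p_x\leftrightarrow p_z$ at rate $2$. The matrix of this exchange is $I-K$, where
\[
K=(\delta_z-\delta_x)(\delta_z-\delta_x)^{\mathsf T},\qquad K^2=2K .
\]
Thus $S_bp=-K^2p$, and $S_b(p\cdot Pp)$ has matrix
\[
2\big((I-K)P(I-K)-P\big)=-[K,[K,P]] .
\]
Let $K_j$ be the matrix $K$ of the bond from $0$ to the $j$-th unit vector. Summing over bonds gives $\sum K^2=-2\Delta=\Phi$ and $Sp_x^2=2\Delta p_x^2$, so we can take $\phi_x=p_x^2$.

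\subsection*{Dimension $d=1$}
We have $Y_0p=Bp$, with $B$ real, antisymmetric and supported in $\{-1,0,1\}^2$. Hence $Y_0^2p=B^2p$ and $Y_0(p\cdot Pp)=p\cdot[P,B]p$. With $K_1=iB/\sqrt6$ we obtain the formula for $\cS$, and $Sp=-\sum_z(\tau_zK_1)^2p$. Explicitly,
\begin{gather*}
Y_{-1}p_0=p_{-2}-p_{-1},\qquad Y_0p_0=p_1-p_{-1},\qquad Y_1p_0=p_1-p_2,\\
Sp_0=\tfrac16\,(p_2+2p_1-6p_0+2p_{-1}+p_{-2}).
\end{gather*}
The symbol of $-S$ on linear functions is therefore $\frac13(3-2\cos2\pi k-\cos4\pi k)=\Phi(k)$. Finally,
\[
Sp_0^2=2p_0\,Sp_0+\frac13\sum_{|y|\le1}(Y_yp_0)^2=2(\phi_1-2\phi_0+\phi_{-1}),
\]
as one sees by expanding both sides with the function used in \cite{bo},
\[
\phi_x=\tfrac16\big(p_{x+1}^2+4p_x^2+p_{x-1}^2+p_{x+1}p_{x-1}-2p_{x+1}p_x-2p_xp_{x-1}\big).
\]
Its matrix has trace $1$.\qed

\end{document}
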